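\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\sub}[1]{\bigskip{\bf #1}}
\begin{document}

\begin{center}
\large\bf A short proof of Pukhlikov's theorem\\
on singular Fano hypersurfaces of index two
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
Pukhlikov proved that, outside a subset of explicitly bounded
codimension in the space of hypersurfaces of degree $M\geqslant16$ in
$\PP^{M+1}$, pencils of hyperplane sections are the only structures of a
rationally connected fibre space. We give a short proof, which handles
smooth and singular points together and assumes no earlier rigidity
theorem. Maximal singularities with a centre of high codimension are
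reduced to a plane curve and excluded by blowing up one point. The proof
works for $M\geqslant14$ and raises the bound for the codimension to
$\frac12(M-9)(M-8)-M$.

Bibliography: 17 titles.
\end{quote}

\noindent 14E05, 14E07

\section*{Introduction}

{\bf 0.1. Statement of the main result.} We work over $\CC$. Put
$\PP=\PP^{M+1}$ and ${\cal F}=|{\cal O}_{\PP}(M)|$, and write $H$ for
the hyperplane class. A factorial hypersurface $V\in{\cal F}$ with
terminal singularities is a Fano variety with $K_V=-2H$. The hyperplanes
through a linear subspace $P\subset\PP$ of codimension 2 define a map
$\pi_P\colon V\dashrightarrow\PP^1$.

By a {\it rationally connected fibre space} we mean a surjective morphism
$\lambda\colon Y\to S$ of projective varieties with rationally connected
base and general fibre. As usual, $S$ is normal and $0<\dim S<\dim Y$.

{\bf Theorem 1.} {\it Let $M\geqslant14$. There is a Zariski open set
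${\cal U}\subset{\cal F}$ with the following properties.

{\rm (i)} All $V\in{\cal U}$ are irreducible, reduced, factorial and
terminal.

{\rm (ii)} The codimension of ${\cal F}\setminus{\cal U}$ in ${\cal F}$
is at least $\frac12(M-9)(M-8)-M$.

{\rm (iii)} Let $V\in{\cal U}$, let $\lambda\colon Y\to S$ be a
rationally connected fibre space and $\chi\colon V\dashrightarrow Y$ a
birational map. Then $\lambda\circ\chi=\beta\circ\pi_P$ for a subspace
$P$ of codimension 2 and an isomorphism $\beta\colon\PP^1\to S$.}

This contains Theorem 1 of Pukhlikov's paper \cite{P}. There
$M\geqslant16$, and the bound in (ii) is $\frac12(M-11)(M-10)-10$, which
is smaller than ours by $M-9$.

\sub{0.2. The regularity conditions.} We impose conditions only at
singular points of hyperplane sections. A {\it singular flag} of
$V=\{f=0\}$ is a pair $(o,\Pi)$, where $\Pi\subset\PP$ is a hyperplane
and $f|_\Pi$ vanishes to order at least 2 at the point $o\in\Pi$. Thus
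either $V$ is smooth at $o$ and $\Pi$ is its tangent hyperplane, or
$o\in\Sing V$ and $\Pi\ni o$ is arbitrary. In affine coordinates
$z_1,\dots,z_M$ on $\Pi$ centred at $o$, write
$$
f|_\Pi=q_2+q_3+\dots+q_M
$$
with $q_j$ homogeneous of degree $j$.

{\bf Definition 1.} The hypersurface $V$ is {\it regular} if for every
singular flag:

(R1) the rank of $q_2$ is at least 10;

(R2) the forms $q_2,\dots,q_M$ make a regular sequence;

(R3) for each linear subspace $\Lambda\ni o$ of codimension 2 in $\Pi$,
the form $q_3|_\Lambda$ is not a multiple of $q_2|_\Lambda$.

These conditions follow from those of \cite{P}. We take for ${\cal U}$
the complement of the closure of the constructible set of non-regular
hypersurfaces. Theorem 1 then splits into two statements.

{\bf Theorem 2.} {\it The non-regular hypersurfaces form a set of
codimension at least $\binom{M-8}2-M$ in ${\cal F}$.}

{\bf Theorem 3.} {\it A regular hypersurface has the properties {\rm
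(i)} and {\rm (iii)} of Theorem 1.}

\sub{0.3. The method of maximal singularities.} Except in Subsection
2.1, $V$ is assumed regular. Let $\Sigma\subset|2nH|$ be a mobile linear
system on $V$, where $n\geqslant1$ is an integer. An exceptional divisor
$E$ over $V$ is a {\it maximal singularity} of $\Sigma$ if
$\ord_E\Sigma>n\,a(E,V)$, where $a$ denotes the discrepancy. Theorem 3
is a formal consequence of the next two theorems.

{\bf Theorem 4.} {\it If $F$ is a hyperplane section of $V$ and $D\sim
mH$ is an effective divisor on $F$, $m\geqslant1$, then the pair
$(F,\frac1mD)$ is canonical and log canonical.}

{\bf Theorem 5.} {\it The centre of any maximal singularity of $\Sigma$
is a linear section $V\cap P$ of codimension 2, and $\mult_{V\cap
P}\Sigma>n$.}

Both of them rest on one local statement.

{\bf Theorem 6.} {\it Let $F$, $D$ and $\Sigma$ be as above, $o\in V$ any
point, and $L\cong\PP^9$ a general linear subspace through $o$.

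{\rm (a)} If $o\in F$, the restriction of $(F,\frac1mD)$ to $F\cap L$ is
log canonical at $o$.

{\rm (b)} The restriction of $(V,\frac1n\Sigma)$ to $V\cap L$ is log
canonical at $o$.}

\sub{0.4. The structure of the paper.} In \S1 we list the general
results that we quote and deduce Theorem 3 from Theorems 4 and 5. In \S2
we prove Theorem 2 and two bounds for multiplicities. In \S3 we derive
Theorems 4 and 5 from Theorem 6.

Theorem 6 is proved in \S\S4--5, along the following lines. A local
projection turns the self-intersection of $\Sigma$ into a divisor. Log
canonicity of a divisor is a convex condition, so the components of the
self-intersection can be examined one at a time. Through $o$ there
always passes a hyperplane section singular at $o$, and its intersection
with $L$ is locally a quadratic cone. We restrict to a three-dimensional
linear subspace of this cone and project along a line in that subspace.
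What remains is a plane curve, to which the two bounds of \S2 apply.

\sub{0.5. Historical remarks.} The theorem for general smooth $V$ was
proved in \cite{P16}. The proof in \cite{P} takes over the whole
exclusion of maximal singularities at smooth points from \cite{P16}. It
also relies on the rigidity theorem of \cite{EP}, the theorem on log
canonical thresholds of \cite{P15} and the local inequality of
\cite{P17}, and it ends with an analysis of seven types of infinitely
near centres. None of these is used below, and neither is the
connectedness principle or the graph of a resolution. A different
approach to higher index, through multiplier ideals, is due to Stibitz
and Zhuang \cite[Appendix]{Zh}. It gives conditional superrigidity in
large dimension.

Several ingredients of our proof are Pukhlikov's. The reduction in \S1
and the hypertangent divisors are as in \cite{P}, and Proposition 2.2
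adapts an argument from \cite[Subsection 5.1]{P}. The count of
conditions in Subsection 2.1 uses the method of \cite{P01}, as was done
in \cite{P16}. Lemma 4.2 is a form of the local criterion of \cite{P05},
and its use for cycles of codimension 2 parallels the $8n^2$-inequality
of Cheltsov and Pukhlikov, see \cite{P10}. Linear subspaces of the
exceptional quadric appear in \cite{P15,P}. Proposition 3.1 was obtained
in \cite{P16,P} from cones of secant lines; we use tangent lines
instead, which shortens the argument.

The idea of projecting the self-intersection goes back to \cite{P02}.
Lemma 3.1 is a local version of a theorem of de Fernex, Ein and
Musta\c{t}\u{a} \cite[Theorem 1.1]{dFEM}, of which we include an
elementary proof. The main new step is to take the direction of
projection inside the quadratic cone (Propositions 4.1 and 5.1).

\section{The pencils of hyperplane sections}

We state the quoted results in Subsection 1.1 and describe the linear
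sections of $V$ in Subsection 1.2. In Subsection 1.3 we obtain Theorem 3
from Theorems 4 and 5.

\sub{1.1. Standard facts.} We abbreviate ``log canonical'' to ``lc''. A
pair is canonical if all exceptional divisors have discrepancy
$\geqslant0$. For a linear system, $\ord_E\Sigma$ is the minimum over its
members. By Bertini's theorem $(X,\frac1n\Sigma)$ is lc if and only if
$(X,\frac1nD)$ is lc for general $D\in\Sigma$, so (F1) below applies to
linear systems too. A convex combination of lc boundaries is lc.

(F1) {\it Inversion of adjunction} \cite{Ka}. Let $X$ be normal and
Gorenstein, $X'\subset X$ a normal Cartier divisor, and $D$ an effective
${\mathbb Q}$-Cartier divisor not containing $X'$. Then $(X,X'+D)$ is lc
at $o\in X'$ if and only if $(X',D|_{X'})$ is. In particular, a pair on
a smooth variety is lc at $o$ if its restriction to some smooth
subvariety through $o$ is lc.

(F2) \cite[3.14]{Ko}. Let $X$ be smooth at $o$ and $D$ an effective
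${\mathbb Q}$-divisor with $\mult_oD\leqslant1$. Then $(X,D)$ is
canonical and lc near $o$.

(F3) \cite[9.3.D]{La}. On a smooth germ, the linear system spanned by
functions $g_1,\dots,g_r$, taken with coefficient $c>0$, is lc if and
only if $(\max|g_i|)^{-2\theta c}$ is locally integrable for all
$0<\theta<1$.

(F4) \cite[Proposition 5]{P02}, see also \cite[\S4]{dFEM}. Let $X$ be a
smooth projective hypersurface and $Z\equiv dH^k$ an effective cycle of
codimension $k<\frac12\dim X$. Then $\{x\mid\mult_xZ>d\}$ has dimension
less than $k$.

(F5) {\it Grothendieck's theorem} \cite{CL}. A hypersurface whose
singular locus has codimension at least 4 in it is factorial.

We also use Kleiman's theorem on the transversality of a general
translate \cite{Kl} and the basic properties of intersection
multiplicities \cite{Fu}.

\sub{1.2. Linear sections.}

{\bf Lemma 1.1.} {\it Let $\Lambda\subset\PP$ be a linear subspace of
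codimension $c\in\{0,1,2,3\}$. The singular points of $V\cap\Lambda$ are
quadratic of rank $\geqslant12-2c$, and they form a set of codimension
$\geqslant11-2c$ in $V\cap\Lambda$. The variety $V\cap\Lambda$ is
irreducible, reduced and factorial, with class group ${\mathbb Z}H$.}

{\bf Proof.} Restriction to a hyperplane lowers the rank of a quadratic
form by at most 2, and by exactly 2 for a suitable hyperplane if the
rank is at least 2. The second remark and (R1) give the rank for $c=0$.
If $c\geqslant1$ and $f|_\Lambda$ vanishes to order at least 2 at $o$,
then $\Lambda\subset\Pi$ for a singular flag $(o,\Pi)$, and the first
remark applies. Near a quadratic point of rank $r$ the singular locus
has codimension at least $r-1$. The rest follows from (F5) and the
Lefschetz theorem. Q.E.D.

\sub{1.3. Proof of Theorem 3.} In (i) only terminality is left. Suppose
$a(E,V)\leqslant0$ for an exceptional divisor $E$ with centre $B$. Then
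$B\subset\Sing V$. The hypersurfaces of a large even degree through $B$
cut out a mobile system for which $E$ is a maximal singularity. This
contradicts Theorem 5 and Lemma 1.1.

Let $\chi$ and $\lambda$ be as in (iii). For a variety $X$ birational to
$Y$, let $\Sigma_X$ be the strict transform of the $\lambda$-pull back
of a fixed very ample system on $S$. We take that system to be the
double of another one, so that $\Sigma=\Sigma_V\subset|2nH|$ with an
integer $n\geqslant1$. Recall the Noether--Fano argument.

{\bf Lemma 1.2.} {\it Let $X$ be normal and projective, with $K_X$ and
$\Sigma_X$ Cartier. If the class $kK_X+\Sigma_X$ is effective for some
$k\geqslant1$, then $(X,\frac1k\Sigma_X)$ is not canonical.}

{\bf Proof.} Take a resolution $\widetilde X\to X$ which maps to $Y$. If
the pair were canonical, the class $kK_{\widetilde X}+\Sigma_{\widetilde
X}$ would be effective. It restricts to $k$ times the canonical class on
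a general fibre of $\widetilde X\to S$. This is impossible, since the
fibre is rationally connected of positive dimension. Q.E.D.

Thus $\Sigma$ has a maximal singularity, and Theorem 5 gives a subspace
$P$ with $\mu=\mult_{V\cap P}\Sigma>n$. Let $V^+\subset V\times\PP^1$ be
the blow up of $V\cap P$, with exceptional divisor $E_P$. The fibres $F$
of $V^+\to\PP^1$ are the hyperplane sections through $P$. Hence $V^+$ is
normal and Gorenstein, $K_{V^+}=-2H+E_P$ and $F\sim H-E_P$. For
$\Sigma^+=\Sigma_{V^+}$ we find
$$
\Sigma^+\subset|-mK_{V^+}+lF|,\qquad m=2n-\mu,\quad l=2(\mu-n)>0.
$$
The restriction of $\Sigma^+$ to a fibre has class $mH$, so
$m\geqslant0$.

Suppose $m>0$. By Lemma 1.2 an exceptional divisor $E$ has negative
discrepancy for $(V^+,\frac1m\Sigma^+)$. If its centre dominates
$\PP^1$, the restriction of this pair to a general fibre is not
canonical. If the centre lies in a fibre $F$, then
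$(V^+,F+\frac1m\Sigma^+)$ is not lc, and by (F1) neither is
$(F,\frac1m\Sigma^+|_F)$. Both conclusions contradict Theorem 4.

So $m=0$ and $\Sigma^+$ is pulled back from $\PP^1$. This means that
$\lambda\circ\chi=\beta\circ\pi_P$ for a surjective morphism
$\beta\colon\PP^1\to S$. The general fibre of $\lambda$ is irreducible
and $S$ is normal, so $\beta$ is an isomorphism. Q.E.D.

\section{Regular hypersurfaces}

Theorem 2 is proved in Subsection 2.1. In Subsections 2.2 and 2.3 we
turn the conditions (R2) and (R3) into two inequalities. These
conditions are not used anywhere else.

\sub{2.1. Violations of the regularity conditions.} The flags $(o,\Pi)$
depend on $2M+1$ parameters, and a given flag is singular under $M+1$
linear conditions on $f$. So it suffices to show that each of (R1--3)
fails in codimension at least $\binom{M-8}2$ in the space of tuples
$(q_2,\dots,q_M)$.

For (R1) the codimension is exactly $\binom{M-8}2$. For (R3) and a fixed
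$\Lambda$ it is at least $\binom M3-(M-2)$, and $\Lambda$ depends on
$2(M-2)$ parameters. This leaves $\binom M3-3(M-2)\geqslant\binom M2$.

For (R2) we use two classical lower bounds for the number of conditions
that an irreducible projective variety imposes on forms of degree $j$.
If the variety has dimension $r$, this number is at least
$\binom{r+j}j$, by a finite projection onto $\PP^r$. If it spans
$\PP^b$, the number is at least $jb+1$, because the product of nonzero
subspaces of dimensions $s$ and $t$ in its function field has dimension
at least $s+t-1$.

Let $q_j$ be the first form at which regularity fails. It vanishes on a
component of $\{q_2=\dots=q_{j-1}=0\}\subset\PP^{M-1}$, of dimension
$M+1-j$. For $j\leqslant M-1$ this gives at least
$\binom{M+1}j\geqslant\binom M2$ conditions.

For $j=M$ the component is a curve $C$. Fix its span $\Xi\cong\PP^b$,
$1\leqslant b\leqslant M-1$. Let $N_i$ be the union of those components
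of $\Xi\cap\{q_2=\dots=q_i=0\}$ that span $\Xi$, so that
$$
\Xi=N_1\supset N_2\supset\dots\supset N_M\supset C.
$$
Call an index $i\in\{2,\dots,M\}$ {\it idle} if $q_i$ vanishes on a
component of $N_{i-1}$. For given $q_2,\dots,q_{i-1}$ this imposes at
least $ib+1$ conditions on $q_i$. At every other index the dimension of
$N_i$ drops. Hence at least $M-b$ indices are idle, and $M$ is one of
them because $C$ is a component of $N_{M-1}$. Letting $\Xi$ vary, we get
codimension at least
$$
Mb+1+\sum_{i=2}^{M-b}(ib+1)-(b+1)(M-1-b)=1+Mb+b\binom{M-b}2.
$$
This exceeds $\binom M2=\binom b2+b(M-b)+\binom{M-b}2$. Theorem 2 is
proved.

\sub{2.2. Hypertangent divisors.} Fix a singular flag $(o,\Pi)$ and put
$F=V\cap\Pi$. From now on $Y$ denotes a cycle, and $d(Y)=\deg Y/M$.

{\bf Proposition 2.1.} {\it An effective cycle $Y$ of codimension $a$ on
$F$, where $1\leqslant a\leqslant M-2$, satisfies
$\mult_oY\leqslant(a+2)\,d(Y)$.}

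{\bf Proof.} We may take $Y$ irreducible and containing $o$. For $a=M-2$
the claim is $\mult_oY\leqslant\deg Y$. We proceed by decreasing
induction on $a$. The polynomial $f_j=q_2+\dots+q_j$ equals
$-(q_{j+1}+\dots+q_M)$ on $F$. So the tangent cone of
$F\cap\{f_2=\dots=f_{a+2}=0\}$ at $o$ lies in $\{q_2=\dots=q_{a+3}=0\}$,
and by (R2) its dimension is less than $\dim Y$. Therefore some $f_j$
with $j\leqslant a+2$ does not vanish on $Y$. It cuts out on $Y$ a cycle
of degree $j\deg Y$ and multiplicity at least $(j+1)\mult_oY$. By
induction,
$$
\mult_oY\leqslant\frac j{j+1}(a+3)\,d(Y)\leqslant(a+2)\,d(Y).
\qquad\mbox{Q.E.D.}
$$

\sub{2.3. Linear sections of the exceptional quadric.} Let $F^+\to F$ be
the blow up of $o$. Its exceptional divisor is the quadric
$Q=\{q_2=0\}\subset\PP^{M-1}$. Strict transforms are marked by $+$.

{\bf Proposition 2.2.} {\it Let $Y\subset F$ be an irreducible subvariety
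of codimension 2 and $B\subset Q$ a linear section of codimension 2.
Then}
$$
\mult_oY+2\mult_BY^+\leqslant4\,d(Y).
$$

{\bf Proof.} By Proposition 2.1 we may assume that $B\subset Y^+$. Let
$\Lambda\subset\Pi$ be the subspace of codimension 2 through $o$ with
$\Lambda^+\cap Q=B$, and put $\Delta=F\cap\Lambda$. For $Y=\Delta$ both
sides equal 4, so let $Y\neq\Delta$. Take a general hyperplane
$R\supset\Lambda$. We have $Y^+\cdot R^+=(Y\cdot R)^+ +N$, where $N$ is
an effective cycle on $Q$ containing $B$ with coefficient at least
$\mult_BY^+$. Therefore
$$
\mult_o(Y\cdot R)=\mult_oY+\deg N\geqslant\mult_oY+2\mult_BY^+.
$$
It remains to check that $\mult_oY'\leqslant4\,d(Y')$ for each component
$Y'$ of $Y\cdot R$.

Put $T_2=F\cap\{q_2=0\}$. If $Y'\not\subset T_2$, then Proposition 2.1
with $a=4$ gives
$$
3\mult_oY'\leqslant\mult_o(Y'\cdot T_2)\leqslant6\cdot2\,d(Y'),
$$
as required.

Let $Y'\subset T_2$. The form $q_3$ vanishes on the tangent cone of
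$T_2$, but by (R3) not on $B$. Hence $Y\not\subset T_2$, and $Y'$ is one
of the finitely many components of $Y\cap T_2$. As $R$ is general,
$Y'\subset\Lambda$. By Lemma 1.1 the homogeneous coordinate ring of
$\Delta$ is factorial, and $q_2|_\Lambda$ is irreducible in it. So
$\Delta\cdot T_2$ is a prime divisor on $\Delta$ and equals $Y'$. Thus
$d(Y')=2$, while $\mult_oY'=6$ by (R3). Q.E.D.

\section{Maximal singularities of the system $\Sigma$}

Centres of codimension 2 are described in Subsection 3.1. Subsection 3.2
relates a linear system to the projection of its self-intersection. In
Subsection 3.3 we prove Theorems 4 and 5, assuming Theorem 6.

\sub{3.1. Subvarieties of codimension two.}

{\bf Proposition 3.1.} {\it Let $\Sigma\subset|2nH|$ be mobile and let
$B\subset V$ be an irreducible subvariety of codimension 2 with
$\mu=\mult_B\Sigma>n$. Then $B=V\cap P$ for a subspace $P$ of
codimension 2.}

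{\bf Proof.} Put $k=\dim B=M-2$, and let $B^\circ\subset B$ be the open
set where both $B$ and $V$ are smooth. Let $\widehat B$ be the closure
of the set of pairs $(b,T)$, where $b\in B^\circ$ and $T\cong\PP^k$ is
the embedded tangent space of $B$ at $b$. The variety
$$
I=\{(b,T,x)\mid(b,T)\in\widehat B,\ x\in T\}
$$
is projective and irreducible of dimension $2k$. Let $\Omega\subset\PP$
be its image under the map to $x$. We will show that $\Omega$ is the
required subspace.

For every $(b,T)\in\widehat B$ the section $V\cap T$ is singular at $b$.
So on $I$ we have
$$
f(b+sx)=s^2(a_2+a_3s+\dots+a_Ms^{M-2}),
$$
where $a_j$ has bidegree $(M-j,j)$ in $(b,x)$ and $a_M=f(x)$. By Lemma
1.1, $a_2$ does not vanish identically on any fibre of $I\to\widehat B$.
Hence the closed set
$$
N=\{b\notin B^\circ,\ a_2=0\}
$$
has codimension at least 2 in $I$.

{\it Step 1: $V\cap\Omega\subset\Bs\Sigma$.} Take a general point
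$\xi=(b_0,T_0,x)\in I$. Then $b_0\in B^\circ$, $x\notin V$ and
$a_2(\xi)\neq0$. The fibre of $I\to\Omega$ over $x$ has pure dimension
at least $2k-(M+1)>0$ and meets $N$ in codimension at least 2. So it
contains a complete irreducible curve through $\xi$ disjoint from $N$.
Let $\Gamma$ be the normalization of this curve. The map
$b\colon\Gamma\to B$ is not constant, since $b_0$ determines $T_0$.
Therefore ${\cal L}=b^*{\cal O}(1)$ has positive degree.

In the total space of ${\cal L}$, with tautological coordinate $s$, the
equation $a_2+a_3s+\dots+a_Ms^{M-2}=0$ defines a curve. It is finite
over $\Gamma$, as $a_M$ is a nonzero constant. Let $C$ be the
normalization of any of its components. The formula $\rho=b+sx$ defines
a morphism $C\to V$ with $\rho^*{\cal O}(1)={\cal L}_C$, the pull back
of ${\cal L}$. Since $a_2(\xi)\neq0$, the section $s$ of ${\cal L}_C$ is
nonzero.

Let $g$ be a form of degree $2n$ that defines a member of $\Sigma$. At a
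zero $w$ of $s$ we have $a_2=0$, so $\rho(w)=b(w)\in B^\circ$. Near this
point of $V$, the form $g$ lies in the $\mu$-th power of the ideal of
$B$. Every form $h$ vanishing on $B$ satisfies $h(b+sx)=O(s^2)$, because
$x\in T$. Hence $\ord_w\rho^*g\geqslant2\mu\ord_ws$. The section
$\rho^*g$ of ${\cal L}_C^{2n}$ thus has at least $2\mu\deg{\cal
L}_C>2n\deg{\cal L}_C$ zeros, and so vanishes identically.

It follows that all points of $V$ on the line through $b_0$ and $x$ lie
in $\Bs\Sigma$. The variety $V\cap T_0$ is irreducible and is not a cone
with vertex $b_0$, so by varying $x$ we get $V\cap T_0\subset\Bs\Sigma$.
Finally, the divisor $\{x\in V\}$ in $I$ contains no fibre of
$I\to\widehat B$, so all its components dominate $\widehat B$. This
completes Step 1.

{\it Step 2: $\Omega$ is linear.} As $\Sigma$ is mobile, Step 1 gives
$\dim\Omega\leqslant k+1$. For a fixed $T$, the points $b$ with
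$(b,T)\in\widehat B$ lie in $\Sing(V\cap T)$, which has dimension at
most $k-6$ by Lemma 1.1. So the spaces $T$ form a family of dimension at
least 6, and infinitely many of them pass through a general point
$x\in\Omega$. They sweep out a set of dimension at least $k+1$,
contained both in $\Omega$ and in its tangent space at $x$. Therefore
$\Omega$ is a linear space of dimension $k+1=M-1$. Since $V\cap\Omega$
is irreducible and contains $B$, it equals $B$. Q.E.D.

\sub{3.2. Projection of the self-intersection.} The local arguments
below concern germs, and so do the direct images. The coordinates given
by the Morse lemma and the Weierstrass theorem can be taken algebraic,
so they exist on an \'etale neighbourhood and the facts of Subsection
1.1 apply. The letter $p$ always denotes the projection
$\CC^r\to\CC^{r-1}$ along the axis of the first coordinate $x_1$.

{\bf Lemma 3.1} (cf. \cite[Theorem 1.1]{dFEM}){\bf .} {\it Let $g_1,g_2$
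be functions on $(\CC^r,0)$ without a common factor, neither of which
vanishes identically on the $x_1$-axis. Let $Z$ be the intersection
cycle of their divisors. If $(\CC^{r-1},\frac1{4n^2}p_*Z)$ is lc, then
$(\CC^r,\frac1n\langle g_1,g_2\rangle)$ is lc.}

{\bf Proof.} We may assume that $g_1=\prod(x_1-\alpha_i)$ and
$g_2=\prod(x_1-\beta_j)$ are Weierstrass polynomials of positive degree.
Then $p_*Z$ is the divisor of the resultant
$\delta=\prod(\alpha_i-\beta_j)$. Work in a neighbourhood where $x_1$
and all roots have absolute value less than $\frac12$. Outside the zeros
of $g_1g_2$ consider the positive numbers
$$
a_i=-\log|x_1-\alpha_i|,\qquad b_j=-\log|x_1-\beta_j|.
$$
Let $\ell$ be the largest of them, and put $u=\min(\sum a_i,\sum b_j)$,
so that $\max(|g_1|,|g_2|)=e^{-u}$. We have
$|\alpha_i-\beta_j|\leqslant2e^{-\min(a_i,b_j)}$ and
$\min(a_i,b_j)\geqslant a_ib_j/\ell$. Summing over $i,j$ gives
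$u^2/\ell\leqslant-\log|\delta|+{\rm const}$. By the inequality of
means,
$$
\frac un\leqslant\ell+\frac{u^2}{4n^2\ell}
\leqslant\ell-\frac{\log|\delta|}{4n^2}+{\rm const}.
$$
So for $0<\theta<1$ the function $\max(|g_1|,|g_2|)^{-2\theta/n}$ is
bounded by a constant multiple of
$$
|\delta|^{-2\theta/(4n^2)}
\Bigl(\sum|x_1-\alpha_i|^{-2\theta}+\sum|x_1-\beta_j|^{-2\theta}\Bigr).
$$
The integral of the bracket over $x_1$ is bounded independently of the
roots. Now apply Fubini's theorem and (F3). Q.E.D.

For $r=2$ this is the $4n^2$-inequality: if $(\CC^2,\frac1n\langle
g_1,g_2\rangle)$ is not lc, the local intersection number of $g_1$ and
$g_2$ exceeds $4n^2$.

\sub{3.3. Proof of Theorems 4 and 5.} Let $(X,{\cal D})$ be either
$(F,\frac1mD)$ or $(V,\frac1n\Sigma)$. Suppose that an exceptional
divisor has negative discrepancy for this pair, and let its centre $B$
have codimension $c\geqslant2$ in $X$. The following consequence of
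inversion of adjunction is well known.

{\bf Lemma 3.2.} {\it For $2\leqslant k<c$, the restriction of
$(X,{\cal D})$ to a general $k$-dimensional linear section through a
general point $o\in B$ is not lc at $o$.}

{\bf Proof.} Let $X_c$ be a general linear section of dimension $c$ and
$o\in X_c\cap B$. By Bertini's theorem on a log resolution, some divisor
centred at $o$ has negative discrepancy for $(X_c,{\cal D}|_{X_c})$.
Adding a general hyperplane section through $o$ to the boundary makes
this discrepancy less than $-1$. Now apply (F1) repeatedly. The sections
involved are normal at $o$, being smooth or quadratic of rank at least 3
there. Q.E.D.

Let $X=F$. Theorem 6(a) and Lemma 3.2 give $c\leqslant7$. By Lemma 1.1,
$B\not\subset\Sing F$, so $\mult_BD>m$ by (F2). A general 8-dimensional
linear section of $F$ is smooth and meets $B$ in dimension at least 1.
This contradicts (F4), so the pair is canonical. The coefficients of $D$
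do not exceed $m$, as the class group of $F$ is ${\mathbb Z}H$. Hence
the pair is also lc, and Theorem 4 is proved.

Let $X=V$. Theorem 6(b) and Lemma 3.2 give $c\leqslant8$, so
$B\not\subset\Sing V$. Suppose $c\geqslant3$, and put $Z=D_1\cdot
D_2\equiv4n^2H^2$ for general $D_1,D_2\in\Sigma$. Lemma 3.2 with $k=2$
and the $4n^2$-inequality give $\mult_BZ>4n^2$. A general 10-dimensional
linear section of $V$ is smooth and meets $B$ in dimension at least 2,
which again contradicts (F4). So $c=2$. Then $\mult_B\Sigma>n$ by (F2),
and Proposition 3.1 completes the proof of Theorem 5.

\section{Cycles on a singular hyperplane section}

In Subsection 4.1 we choose a smooth threefold germ on a singular
hyperplane section. In Subsection 4.2 we show that every cycle of
codimension 2 cuts out on it a curve with log canonical plane
projection. Subsection 4.3 applies this to divisors.

\sub{4.1. A smooth threefold on the quadratic cone.} We return to the
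notation $(o,\Pi)$, $F$, $F^+$, $Q$ of \S2. Let $L\cong\PP^9$ be a
general subspace through $o$, and put
$$
W=V\cap L,\qquad X=F\cap L.
$$
By (R1), $o$ is a non-degenerate quadratic point of the sevenfold $X$.
The Morse lemma identifies the germ of $X$ with that of the cone
\begin{equation}\label{cone}
x_1y_1+x_2y_2+x_3y_3+x_4y_4=0
\end{equation}
in $\CC^8$. If $V$ is smooth at $o$, we apply the Morse lemma to the
equation of $X$ in $W$, so that $(W,o)=(\CC^8,0)$. The cone contains the
subspace
$$
A=\{x_4=y_1=y_2=y_3=y_4=0\}\cong\CC^3,
$$
and $A$ contains the $x_1$-axis.

The group $SO_8$ of the form (\ref{cone}) acts transitively on the flags
made of a line and a three-dimensional subspace in the cone. So, when
finitely many cycles are given, we may and do choose first $L$, then
$A$, and then the $x_1$-axis in $A$ to be general with respect to them.

{\bf Lemma 4.1.} {\it Let $D$ be an effective ${\mathbb Q}$-divisor on
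$\CC^8$ not containing $A$. If $(A,D|_A)$ is lc at $o$, then so is
$(X,D|_X+\{y_1=0\})$.}

{\bf Proof.} On $\CC^5=\{y_1=y_2=y_3=0\}$ the cone cuts out the divisor
$\{x_4y_4=0\}$, whose two components meet in $A$. Applying (F1) twice,
we see that $(\CC^5,(X+D)|_{\CC^5})$ is lc. Three more applications show
that $(\CC^8,X+D+\{y_1y_2y_3=0\})$ is lc. It remains to restrict to $X$,
again by (F1). Q.E.D.

\sub{4.2. Reduction to a plane curve.}

{\bf Lemma 4.2.} {\it Let $\Gamma$ be an effective ${\mathbb Q}$-divisor
on $(\CC^2,0)$ of multiplicity $\nu\leqslant2$, and let $E$ be the
exceptional curve of the blow up of the origin. Suppose that at each
point $e\in E$
$$
(\Gamma^+\cdot E)_e\leqslant1\qquad\mbox{or}\qquad
\nu+\mult_e\Gamma^+\leqslant2.
$$
Then $(\CC^2,\Gamma)$ is lc.}

{\bf Proof.} By (F2) we may assume $\nu>1$. The crepant pull back of the
pair has boundary $\Gamma^++(\nu-1)E$, where $0<\nu-1\leqslant1$. It is
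lc at $e$ by (F1) in the first case and by (F2) in the second. Q.E.D.

{\bf Proposition 4.1.} {\it Let $Y\neq0$ be an effective cycle of
codimension 2 on $F$. Then $Y$ meets $A$ properly near $o$, and the pair
$\bigl(\CC^2,\frac1{d(Y)}\,p_*(Y\cdot A)\bigr)$ is lc at the origin.}

Here the coefficients of the 1-cycle $Y\cdot A$ are computed away from
$o$, where $F$ is smooth along $A$.

{\bf Proof.} By convexity we may assume that $Y$ is irreducible and
contains $o$. Put $d=d(Y)$ and write
$$
Y^+\cdot Q=\sum\mu_iB_i,\qquad\mult_oY=\sum\mu_i\deg B_i,
$$
with distinct irreducible $B_i$ of codimension 2 in $Q$.

The strict transform $A^+$ lies in the smooth locus of $F^+$. It meets
$Q$ transversally in a plane $\Theta$, which is a general plane on the
smooth six-dimensional quadric $X^+\cap Q$. On that quadric
$2\Theta\equiv H^4$. By the theorems of Bertini and Kleiman, $\Theta$
meets each $B_i$ transversally in $\frac12\deg B_i$ points, and these
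avoid any prescribed proper closed subset of $B_i$. In particular, $\deg
B_i$ is even. Since $Y^+\cap A^+\cap Q$ is finite, $\gamma=Y\cdot A$ is
a 1-cycle and $\gamma^+=Y^+\cdot A^+$. For $e\in\Theta\cap B_i$ we have
\begin{equation}\label{numbers}
(\gamma^+\cdot\Theta)_e=\mu_i,\qquad
\mult_o\gamma=\tfrac12\mult_oY,\qquad
\mult_e\gamma^+=\mult_{B_i}Y^+.
\end{equation}
Indeed, the first number is $(Y^+\cdot Q\cdot A^+)_e$, and the second is
the sum of the first over all $e$. For the third, note that at a general
point $e\in B_i$ the tangent cone of $Y^+$ is invariant under
translations by $T_eB_i$. The space $T_eA^+$ is complementary to
$T_eB_i$, so it meets this cone properly. Hence
$\mult_e\gamma^+=\mult_eY^+=\mult_{B_i}Y^+$.

The numbers (\ref{numbers}) are preserved by $p$. To see this, let
$\xi\in\Theta$ be the direction of the $x_1$-axis. Near
$\Theta\setminus\{\xi\}$ the map $p$ lifts to a smooth morphism from
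$A^+$ to the blown up plane, and its fibres over $E$ are the lines in
$\Theta$ through $\xi$. For general $\xi$, each of these lines contains
at most one point of $\gamma^+$ and is tangent to no branch of
$\gamma^+$.

We apply Lemma 4.2 to $\Gamma=\frac1dp_*\gamma$. Proposition 2.1 gives
$\mult_oY\leqslant4d$, that is, $\nu\leqslant2$. Consider the image of a
point of $\Theta\cap B_i$. If $\deg B_i\geqslant4$, then $\mu_i\leqslant
d$, which is the first condition of the lemma. If $\deg B_i=2$, then
$B_i$ is a hypersurface in its linear span, and so is a linear section
of $Q$ of codimension 2. In this case Proposition 2.2 is exactly the
second condition. Q.E.D.

\sub{4.3. Divisors.}

{\bf Proposition 4.2.} {\it For an effective divisor $D\sim mH$ on $F$,
$m\geqslant1$, the pair $(X,\frac1mD|_X+\{y_1=0\})$ is lc at $o$.}

{\bf Proof.} Fix a hyperplane section $R\ni o$ of $F$ that is not a
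component of $D$, and apply Proposition 4.1 to $Y=D\cdot R$, for which
$d(Y)=m$. The surface $A\cap R$ is smooth at $o$, the map $p$ identifies
it with $(\CC^2,0)$, and $Y\cdot A=D|_{A\cap R}$. So $\frac1mD$ is lc on
$A\cap R$, and hence on $A$ by (F1). As $D$ is Cartier, $D|_X$ extends
to $\CC^8$, and Lemma 4.1 applies. Q.E.D.

\section{Exclusion of the maximal singularities}

It remains to prove Theorem 6. Proposition 4.2 already gives part (a)
when the hyperplane section is singular at $o$. We treat part (b) at
singular points of $V$ in Subsection 5.1, and the remaining cases of
both parts in Subsection 5.2. In part (b) we may replace $\Sigma$ by the
pencil spanned by two members $D_1,D_2$ with no common component.

\sub{5.1. Singular points of $V$.} Let $o\in\Sing V$ and let $F$ be a
general hyperplane section through $o$. The cycle $Y=D_1|_F\cdot D_2|_F$
has codimension 2 on $F$, with $d(Y)=4n^2$ and $Y\cdot A=D_1|_A\cdot
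D_2|_A$. By Proposition 4.1 and Lemma 3.1, the pair
$(A,\frac1n\Sigma|_A)$ is lc at $o$. Lemma 4.1 carries this over to $X$,
and (F1) from $X$ to $W$. This proves (b) at $o$.

\sub{5.2. Smooth points of $V$.} Let $V$ be smooth at $o$, and let $F$
be its section by the tangent hyperplane. Now $(W,o)=(\CC^8,0)$, and $p$
maps $W$ to $\CC^7$. For a cycle $Z$ on $V$ write $Z_W=Z\cdot W$.

{\bf Proposition 5.1.} {\it For an effective cycle $Z\neq0$ of
codimension 2 on $V$, the pair $\bigl(\CC^7,\frac1{d(Z)}\,p_*Z_W\bigr)$
is lc at the origin.}

{\bf Proof.} By convexity we may assume that $Z$ is irreducible and
contains $o$. Put $d=d(Z)$. The $x_1$-axis is a general line on the cone
$X$ and so is not contained in $Z$. Therefore $p$ is finite on the germ
of $Z_W$, and $p_*Z_W$ is a divisor.

{\bf Case 1: $Z\not\subset F$.} Put $Y=Z\cdot F$, so that $d(Y)=d$.
Since $A=p^{-1}(p(A))$, the projection formula shows that $p_*Z_W$
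restricts to $p_*(Y\cdot A)$ on the plane $p(A)$. The claim follows from
Proposition 4.1 and (F1).

{\bf Case 2: $Z\subset F$.} Here $Z\sim dH$ is a Cartier divisor on $F$.
Its local equation $g$ has order $\nu=\frac12\mult_oZ$ along $Q$, and
hence along a general line on the cone $X$. So we may take for $g$ a
Weierstrass polynomial of degree $\nu$ in $x_1$. By Proposition 2.1,
$\nu\leqslant\frac32d$.

Write the equation (\ref{cone}) as $x_1y_1+h=0$, where
$h=x_2y_2+x_3y_3+x_4y_4$. Then $p_*Z_W$ is the divisor of the resultant
$$
\delta=y_1^{\nu}\,g|_{x_1=-h/y_1}
$$
on a neighbourhood $U$ of the origin in $\CC^7$. Allowing $x_1$ to take
the value $\infty$, consider
$$
\sigma\colon\widetilde U=\{x_1y_1+h=0\}\subset\PP^1\times U\longrightarrow U.
$$
This is the blow up of $\{y_1=h=0\}$. Its exceptional divisor $G$ has
discrepancy 1 and is given by $y_1=0$ for $x_1\neq\infty$, and by $h=0$
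for $x_1\neq0$. From
$$
\sigma^*\delta=y_1^\nu g=(-h)^\nu g/x_1^\nu
$$
we get $\sigma^*p_*Z_W=\widetilde Z+\nu G$, where $\widetilde Z=\{g=0\}$
meets the line $\sigma^{-1}(0)$ only at $x_1=0$. So the crepant pull
back of our pair is
$$
\Bigl(\widetilde U,\ \frac1d\widetilde Z+\Bigl(\frac\nu d-1\Bigr)G\Bigr).
$$
As $\nu/d-1\leqslant1$, it is enough to check that $(\widetilde
U,\frac1d\widetilde Z+G)$ is lc along $\sigma^{-1}(0)$. At $x_1=0$ this
is the pair $(X,\frac1dZ|_X+\{y_1=0\})$, which is lc by Proposition 4.2.
At the other points $\widetilde U$ is smooth, with coordinates $1/x_1$
and $x_i,y_i$ for $i=2,3,4$, and the boundary is $\{h=0\}$. This divisor
has a nodal plane section, so it is lc by (F1). Q.E.D.

Proposition 5.1 for $Z=D_1\cdot D_2$, together with Lemma 3.1, gives
part (b) of Theorem 6 at $o$.

Finally, let $F'$ be a hyperplane section which is smooth at $o$ (so
that $V$ is smooth there too), and let $D\sim mH$ be an effective
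divisor on $F'$. Regard $D$ as a cycle of codimension 2 on $V$, with
$d(D)=m$. A general line on the cone $X$ is transversal to $F'\cap L$ in
$W$. So $p$ identifies the germ of $(F'\cap L,\frac1mD|_{F'\cap L})$
with that of $(\CC^7,\frac1mp_*D_W)$, which is lc by Proposition 5.1.
This is the remaining case of part (a).

Theorem 6 is proved, and with it Theorem 1.

\end{document}
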